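\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{The Critical Dimensions of the Veneziano Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residues of the Veneziano amplitude are polynomials with equally spaced zeros, and unitarity in dimension $D$ requires their Gegenbauer coefficients to be nonnegative. For the superstring this is known at all levels when $D\le10$. We prove that in any dimension it fails at only finitely many levels. More precisely, the residue of degree $n$ has critical dimension $2(\log n+\gamma)+2+o(1)$, and for large $n$ the first coefficient to vanish has spin $0$ or $1$. Our result covers the bosonic and hypergeometric amplitudes, and establishes the conjectured low spin dominance at all sufficiently high levels. For the closed superstring the critical dimension is $8(\log n+\gamma)+o(1)$, and low spin dominance fails. The paper ends with a conjecture concerning all levels.
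\end{abstract}

\maketitle

\section{Introduction}

Our goal is to find the dimensions in which a high mass level of a tree-level string amplitude has nonnegative partial waves. Fix real numbers $a,b$ with $-a<b\le a$, and let
\begin{equation}\label{def}
f_n(x)=f_n^{a,b}(x)=\frac1{n!}\prod_{j=0}^{n-1}(a+j-u),\qquad
u=\frac{S(1-x)}2,\quad S=n-1+a+b.
\end{equation}
We call these the Veneziano polynomials. Up to positive factors, they are the residues of the Veneziano amplitude \cite{Ven} as functions of the cosine $x$ of the scattering angle. The superstring corresponds to $a=b=1$ and the bosonic string to $a=b=2$. The residues of the corresponding closed string (Virasoro--Shapiro) amplitudes are the squares $f_n^2$.

The hypergeometric amplitude of Cheung and Remmen \cite{CR}, with mass $m$ and parameter $r$, has residues \eqref{def} with $a=1+r-m^2$ and $b=-r-2m^2$; see \cite[(2.5)]{Wang}. Since $2f_1=(a-b)+(a+b)x$, unitarity forces $-a\le b\le a$. We are thus omitting only the boundary case $b=-a$.

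For real $D\ge4$, put $\beta=(D-2)/2$ and $\lambda=\beta-1/2$. The partial wave of spin $\ell$ of a function $F$ is
\[
p_\ell^\beta(F)=\int_{-1}^1F(x)\frac{C_\ell^\lambda(x)}{C_\ell^\lambda(1)}(1-x^2)^{\beta-1}dx,
\]
a positive multiple of the coefficient of the Gegenbauer polynomial $C_\ell^\lambda$ in $F$. A polynomial is {\it positive in dimension $D$} if all its partial waves are nonnegative. This property passes to smaller dimensions, and the largest $D$ for which it holds is the {\it critical dimension} of the polynomial. For $q=1,2$, we call $\ell$ {\it admissible} for $f_n^q$ if $0\le\ell\le qn$ and, in the case $a=b$, also $\ell\equiv qn\pmod 2$. The other partial waves vanish identically.

The no-ghost theorem \cite{GT} implies that the superstring and bosonic residues are positive for $D\le10$ and $D\le26$, respectively. Arkani-Hamed, Eberhardt, Huang and Mizera \cite{AEHM} gave direct proofs for $D\le6$ and $D\le10$. Direct proofs in the full ranges were then found by Mansfield \cite{Man} and by Chen and Yin \cite{CY}. For an arbitrary fixed dimension, it was shown in \cite{AEHM} that the admissible partial waves are eventually positive if $n\to\infty$ with either $\ell$ or $n-\ell$ fixed. These two limits do not cover all the spins of a level, and so they do not decide whether $f_n$ is positive.

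A related question is which spin determines the critical dimension. Figueroa and Tourkine \cite{FT} observed numerically that the scalar partial waves govern the unitarity of the Veneziano amplitude and its Coon deformation, and asked for a proof. Wang \cite{Wang} put forward the hypothesis that the unitarity bounds of the hypergeometric amplitudes are determined by the coefficients of low spin, and named it {\it partial-wave low spin dominance}.

Our main theorem answers both questions at high levels. Here $\gamma$ denotes Euler's constant.

\begin{theorem}\label{open}
Let $-a<b\le a$. For all sufficiently large $n$, the polynomial $f_n^{a,b}$ has critical dimension
\begin{equation}\label{Dn}
D_n=2a(\log n+\gamma)+2+O\left(\frac1{\log n}\right).
\end{equation}
Moreover, $D_n$ is the least $D\ge4$ at which an admissible partial wave of spin $0$ or $1$ vanishes, and every admissible partial wave of spin at least $2$ is strictly positive for $4\le D\le D_n$.
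\end{theorem}

Closed strings behave differently.

\begin{theorem}\label{closed}
Let $a>0$. For all sufficiently large $n$, the polynomial $(f_n^{a,a})^2$ has critical dimension
\[
D_n^*=8a(\log n+\gamma)+O\left(\frac1{\log n}\right).
\]
For $D\le D_n^*+1$, every negative partial wave has spin $2\sqrt{an}\,(\log n+O(1))$.
\end{theorem}

Inverting these estimates, we locate the last level at which positivity fails.

\begin{corollary}
In every dimension $D$, all but finitely many of the polynomials $f_n^{a,b}$ and $(f_n^{a,a})^2$ are positive. As $D\to\infty$, the largest exceptional $n$ is asymptotic to $e^{(D-2)/(2a)-\gamma}$ and to $e^{D/(8a)-\gamma}$, respectively.
\end{corollary}

The contrast between the two theorems can already be seen in low degrees. Let $a=b=1$. Then $f_4$ is proportional to $(x^2-\frac1{25})(x^2-\frac9{25})$, and its partial waves of spins $0,2,4$ are positive multiples of
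\[
9D^2-250D+1616,\qquad 12-D,\qquad 1.
\]
Hence $D_4=(125-\sqrt{1081})/9=10.23\ldots$ is determined by spin $0$. On the other hand, the partial waves of $f_3^2$ of spins $0,2,6$ are positive in all dimensions, and that of spin $4$ has the sign of $23-D$.

We treat the spins above a constant multiple of $\sqrt n\log n$ by induction along a recurrence, and the remaining spins by a uniform asymptotic expansion. We do not compute how large $n$ must be, so low spin dominance at every level remains open. A conjecture in this direction is stated in the last section.

\section{Recurrence Relations}

We begin with some classical facts; see \cite[\S\S18.9, 18.18]{DLMF}. Write $\partial=d/dx$. Then $\partial C_k^\lambda=2\lambda C_{k-1}^{\lambda+1}$, and
\begin{equation}\label{conn}
C_k^{\lambda'}=\sum_{0\le i\le k/2}\frac{\lambda+k-2i}{\lambda}\,
\frac{(\lambda')_{k-i}(\lambda'-\lambda)_i}{(\lambda+1)_{k-i}\,i!}\,C_{k-2i}^\lambda .
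\end{equation}
The coefficients in \eqref{conn} are strictly positive for $\lambda'>\lambda$. By Dougall's linearization formula, positivity in dimension $D$ is preserved under products. The relation between $C_\ell^\lambda$, $C_{\ell+2}^\lambda$ and $(1-x^2)C_\ell^{\lambda+1}$ gives
\begin{equation}\label{walk}
p_\ell^\beta(F)-p_{\ell+2}^\beta(F)=\frac{2\ell+2\beta+1}{2\beta}\,p_\ell^{\beta+1}(F).
\end{equation}

Set
\[
E=x\partial,\qquad \Lambda=(x^2-1)\partial^2+2\beta E,\qquad \mu_k=k(k+2\beta-1),
\]
so that $\Lambda C_k^\lambda=\mu_kC_k^\lambda$. For an operator $A$ on polynomials, let $[A]_{\ell,k}$ be the coefficient of $C_\ell^\lambda$ in $AC_k^\lambda$. The entries of $\partial$ and $E$ are nonnegative, and they vanish for $k<\ell$. We need to control the ratios of such entries.

\begin{lemma}\label{ratio}
Let $d\ge2$, $i\ge0$, $k=\ell+d+2i$ and $X=2i(\ell+\lambda+d+i)/d$. Then
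\[
\frac{[E\partial^d]_{\ell,k}}{[\partial^d]_{\ell,k}}=\ell+X,\qquad
\frac{[\partial^{d+2}]_{\ell,k}}{[\partial^d]_{\ell,k}}\ge\frac23X^2 .
\]
If $k$ is not of this form, then $[\partial^d]_{\ell,k}=[E\partial^d]_{\ell,k}=0$.
\end{lemma}

\noindent{\it Proof.} By \eqref{conn}, for $k=\ell+d+2i$ we have
\[
[\partial^d]_{\ell,k}=2^d(\ell+\lambda)\frac{(d)_i}{i!}\,
\frac{\Gamma(\ell+\lambda+d+i)}{\Gamma(\ell+\lambda+i+1)},
\]
and the other entries vanish. The assertions about $E\partial^d$ follow by taking entries in
\[
\partial^d\Lambda=\bigl(\Lambda+2dE+d(d+2\lambda)\bigr)\partial^d,
\]
since $\mu_k-\mu_\ell-d(d+2\lambda)=2d(\ell+X)$. The second ratio equals
\[
\frac{4i(i+d)(\ell+\lambda+i)(\ell+\lambda+d+i)}{d(d+1)}.
\]
As $(i+d)(\ell+\lambda+i)\ge i(\ell+\lambda+d+i)$, this is at least $dX^2/(d+1)$. \qed

\medskip
The next theorem deals with the high spins, and it holds at every level. The operator in its proof is related to the difference equation of the Hahn polynomials. For earlier work on these polynomials and on nonnegative expansions, see Wilson \cite{Wil1,Wil2}.

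\begin{theorem}\label{high}
Let $n\ge2$ and $\beta\ge1$. If $\ell$ is admissible for $f_n$ and
\begin{equation}\label{thr}
\ell(\ell-1)\ge3\beta n+\frac{3\beta^2S}{2(a+b)},
\end{equation}
then $p_\ell^\beta(f_n)>0$.
\end{theorem}

\noindent{\it Proof.} Put $h=1/S$ and $\xi=(n-1)h$, so that $1-\xi^2\ge(a+b)/S$. Let $f$ be the monic polynomial with zeros $-\xi,-\xi+2h,\ldots,\xi$, and let $J=\sinh(h\partial)/(h\partial)$. Comparing zeros, we find that
\[
(x-nh)f(x+h)=(x+nh)f(x-h).
\]
The central difference $\partial Jf=(f(x+h)-f(x-h))/(2h)$ is $n$ times the analogous polynomial of degree $n-1$ with the same $h$. These two observations give
\begin{equation}\label{two}
EJf=n\cosh(h\partial)f,\qquad (x^2-\xi^2)\partial^2J^2f=n(n-1)f.
\end{equation}
Since $(x^2-\xi^2)\partial^2=\Lambda-2\beta E+(1-\xi^2)\partial^2$, it follows from \eqref{two} that $Tf=\mu_nf$, where
\[
T=\Lambda J^2+(1-\xi^2)\partial^2J^2-2\beta E(J^2-J)-2\beta n\bigl(\cosh(h\partial)-1\bigr).
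\]
The operator $T-\Lambda$ lowers the degree and preserves parity. Writing $f=\sum c_\ell C_\ell^\lambda$, we obtain the recurrence
\begin{equation}\label{rec}
(\mu_n-\mu_\ell)c_\ell=\sum_{k=\ell+2,\,\ell+4,\ldots}[T]_{\ell,k}\,c_k .
\end{equation}

We claim that the entries in \eqref{rec} are positive under \eqref{thr}. We have
\[
J^2=\sum_{j\ge0}\theta_j\partial^{2j},\qquad \theta_j=\frac{2(2h)^{2j}}{(2j+2)!}.
\]
For $j\ge1$, the coefficient of $\partial^{2j}$ in $J^2-J$ is at most $\theta_j$, and its coefficient in $\cosh(h\partial)$ is at most $\frac32\theta_j$. Let $X_j$ be the number $X$ of Lemma \ref{ratio} for $d=2j$. That lemma yields
\begin{align*}
[T]_{\ell,k}\ge{}&(1-\xi^2)[\partial^2]_{\ell,k}\\
&+\sum_{j=1}^{(k-\ell)/2}\theta_j[\partial^{2j}]_{\ell,k}
\left(\mu_\ell+\frac23(1-\xi^2)X_j^2-2\beta(\ell+X_j)-3\beta n\right).
\end{align*}
Minimizing over $X_j$, we see that the expression in parentheses is at least
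\[
\ell(\ell-1)-3\beta n-\frac{3\beta^2}{2(1-\xi^2)}\ge0.
\]
This proves the claim. Since $c_n>0$, downward induction in \eqref{rec} shows that $c_\ell>0$ for all $\ell\le n$ which satisfy \eqref{thr} and have the parity of $n$. The coefficients of the other parity vanish.

Finally, $f_n$ is a positive multiple of $f(x+(a-b)h)=e^{(a-b)h\partial}f$. The entries of $\partial$ are nonnegative and $[\partial]_{\ell,\ell+1}>0$, so the theorem follows. \qed

\medskip
For the squares $f_n^2$ we shall insert zeros one pair at a time.

\begin{lemma}\label{insert}
Let $0<\xi<1$, $\varepsilon>0$, $\beta\ge1$ and $\ell\ge2$, and assume that
\begin{equation}\label{thr2}
\xi^2(1-\xi^2)\mu_\ell\ge\left(\beta+\frac{1-\xi^2}{2\varepsilon}\right)^2 .
\end{equation}
If $g$ is a polynomial with $p_k^{\beta+2}(g)\ge0$ for all $k\ge\ell-2$, then
\[
p_\ell^\beta\bigl((x^2-\xi^2)g(e^\varepsilon x)\bigr)\ge0.
\]
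\end{lemma}

\noindent{\it Proof.} We can write $g=\partial^2\tilde g$, where $p_k^\beta(\tilde g)\ge0$ for $k\ge\ell$. Then $g(e^\varepsilon x)=e^{-2\varepsilon}\partial^2e^{\varepsilon E}\tilde g$. Moreover,
\[
(x^2-\xi^2)\partial^2=(1-\xi^2)(E^2-E)+\xi^2(\Lambda-2\beta E).
\]
So the partial wave in question equals $e^{-2\varepsilon}p_\ell^\beta(\phi(E)\tilde g)$, where
\[
\phi(v)=\bigl((1-\xi^2)v^2-(1-\xi^2+2\beta\xi^2)v+\xi^2\mu_\ell\bigr)e^{\varepsilon v}.
\]
With $Y=j/\varepsilon$, the coefficient of $(\varepsilon v)^j/j!$ in $\phi$ is at least
\[
(1-\xi^2)Y^2-\left(2\beta+\frac{1-\xi^2}{\varepsilon}\right)Y+\xi^2\mu_\ell,
\]
which is nonnegative by \eqref{thr2}. Hence $\phi(E)$ is triangular with nonnegative entries, and the lemma follows. \qed

\section{Preliminary Estimates}

From now on, $n$ is large and
\[
L=\log n,\qquad y=\ell^2/n .
\]
In this section we fix a constant $C$ and assume that
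\begin{equation}\label{range}
1\le\beta\le CL,\qquad y\le CL^2.
\end{equation}
The implied constants depend only on $a$, $b$ and $C$. We first estimate the partial waves of an exponential, with $u$ as in \eqref{def}.

\begin{lemma}\label{expo}
Let $M=\frac12\Gamma(\beta)(4/S)^\beta$. For $L/2\le|w|\le3L$ and $|\arg w|\le\pi/3$, we have
\[
p_\ell^\beta(e^{-uw})=Mw^{-\beta}e^{-y/w}\bigl(1+O(n^{-1/6})\bigr).
\]
\end{lemma}

\noindent{\it Proof.} Let $\nu=\ell+\beta-1=O(n^{1/2}L)$. Rodrigues' formula and integration by parts give
\[
p_\ell^\beta(e^{-uw})=\frac{Mw^\ell}{\Gamma(\nu+1)}\int_0^Su^\nu\left(1-\frac uS\right)^\nu e^{-uw}du .
\]
Replace the path by the segment from $0$ to $n^{3/5}/w$, the circular arc from there to $n^{3/5}/|w|$, and the real segment ending at $S$. On the new path, $|1-u/S|\le1$ and $\operatorname{Re}(uw)\ge|uw|/2$. Since $v^\nu e^{-v/2}\le4^\nu\Gamma(\nu+1)e^{-v/4}$ for $v\ge0$, the last two pieces contribute $O(M|w|^{-\beta}e^{-\sqrt n})$.

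The first piece contributes
\[
Mw^{-\beta}\int_0^{n^{3/5}}\frac{v^\nu e^{-v}}{\Gamma(\nu+1)}\left(1-\frac v{Sw}\right)^\nu dv.
\]
By Chernoff's inequality, the gamma density has mass $O(\exp(-n^{1/11}))$ outside the interval $|v-\nu|\le n^{3/10}$. Inside this interval,
\[
\nu\log\left(1-\frac v{Sw}\right)=-\frac{\nu^2}{Sw}+O(n^{-1/5})=-\frac yw+O(n^{-1/5}).
\]
As $|e^{-y/w}|\ge n^{-2C}$, the discarded terms fit into the stated error. \qed

\medskip
We now pass to the Veneziano polynomials. The starting point is the contour representation of the residues, as in \cite{AEHM}. It is reduced to Hankel's integral in the manner of Flajolet and Odlyzko \cite{FO}.

\begin{lemma}\label{low}
Let $q\in\{1,2\}$, $P=qL$ and $G(z)=\Gamma(z)^{-q}$. Put
\[
z=a-\frac\beta P+\frac y{P^2},\qquad
\kappa_2=\frac\beta{P^2}-\frac{2y}{P^3},\qquad
\kappa_3=\frac{2\beta}{P^3}-\frac{6y}{P^4}.
\]
If $\ell$ is admissible for $f_n^q$ and \eqref{range} holds, then $p_\ell^\beta(f_n^q)$ is a positive multiple of a number
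\begin{equation}\label{Psi}
\Psi=G(z)+\frac{\kappa_2}2G''(z)-\frac{\kappa_3}6G'''(z)+\frac{\kappa_2^2}8G^{(4)}(z)+O(L^{-3}).
\end{equation}
\end{lemma}

\noindent{\it Proof.} The polynomial $f_n$ is the coefficient of $v^n$ in $(1-v)^{u-a}$. Substituting $v=1-e^{-w}$ in Cauchy's formula, we get
\begin{equation}\label{cauchy}
f_n(x)=\frac1{2\pi i}\oint\frac{e^{(a-1-u)w}\,dw}{(1-e^{-w})^{n+1}}
=\frac1{2\pi i}\oint\frac{e^{(Sx+a-b)w/2}\,dw}{(2\sinh(w/2))^{n+1}}.
\end{equation}
We integrate over the rectangle with vertices $\pm L\pm\pi i$. Let $f_+$ and $f_-$ be the contributions of the parts with $\operatorname{Re}w\ge L-3\log L$ and $\operatorname{Re}w\le-L+3\log L$, respectively.

Let $-1\le x\le1$. At $w=t\pm\pi i$, the integrand has modulus at most
\[
e^{(a-1)|t|}(1+e^{-|t|})^{-n-1},
\]
and on the vertical sides it is $O(n^{a-1})$. Hence $|f_\pm|\le n^{O(1)}$ and $f_n=f_++f_-+O(e^{-L^3/3})$. For $x\le0$ the bound on $f_+$ improves by a factor $e^{-n}$, and the same is true of $f_-$ for $x\ge0$. Therefore
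\begin{equation}\label{split}
f_n^q=f_+^q+f_-^q+O(e^{-L^3/4}).
\end{equation}
Set $B=Mn^{q(a-1)}P^{-\beta}e^{-y/P}$. By \eqref{range}, $B\ge e^{-O(L^2)}$. Since $|C_\ell^\lambda(x)|\le C_\ell^\lambda(1)$, the error in \eqref{split} contributes $O(BL^{-3})$ to the partial wave.

In $f_+$ we substitute $w=L-\log s$. Let $\mathcal H$ be the path which runs from $-L^3$ to $-1$ below the negative axis, goes around the unit circle, and returns to $-L^3$ above the axis. Then
\[
f_+=\frac{n^{a-1}}{2\pi i}\int_{\mathcal H}\left(1-\frac sn\right)^{-n-1}s^{-a}e^{-u(L-\log s)}ds,
\]
and $(1-s/n)^{-n-1}=e^s(1+O(L^6/n))$ on $\mathcal H$. Write $f_+^q$ as a $q$-fold integral, and put $\sigma=\sum_{j=1}^q\log s_j=O(\log L)$. Lemma \ref{expo} with $w=P-\sigma$ gives
\begin{equation}\label{qfold}
p_\ell^\beta(f_+^q)=Mn^{q(a-1)}\int_{\mathcal H^q}
\frac{e^{-y/(P-\sigma)}}{(P-\sigma)^{\beta}}\bigl(1+O(n^{-1/6})\bigr)
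\prod_{j=1}^q\frac{e^{s_j}s_j^{-a}\,ds_j}{2\pi i}.
\end{equation}
We have $z=O(1)$, $\kappa_2=O(L^{-1})$ and $\kappa_3=O(L^{-2})$. By Taylor's formula, the first factor of the integrand equals
\[
P^{-\beta}e^{-y/P}e^{(a-z)\sigma}\left(1+\frac{\kappa_2}2\sigma^2+\frac{\kappa_3}6\sigma^3+\frac{\kappa_2^2}8\sigma^4+O\left(\frac{(1+|\sigma|)^6}{L^3}\right)\right).
\]
Because of the factors $e^{s_j}$, the error terms in \eqref{qfold} contribute $O(BL^{-3})$. In the main terms, extending $\mathcal H$ to $-\infty$ costs no more than this. Hankel's formula says that the integral of $e^{-z\sigma}\prod_j e^{s_j}ds_j/(2\pi i)$ over the extended paths is $G(z)$. Differentiating it with respect to $z$, we conclude that $p_\ell^\beta(f_+^q)/B$ has the form \eqref{Psi}.

Replacing $w$ by $-w$ in \eqref{cauchy}, we see that $f_-(x)$ is obtained from $(-1)^nf_+(-x)$ by exchanging $a$ and $b$. If $b<a$, the same computation gives $p_\ell^\beta(f_-^q)=O(Bn^{q(b-a)})=O(BL^{-3})$. If $b=a$, then $p_\ell^\beta(f_-^q)=p_\ell^\beta(f_+^q)$ for admissible $\ell$. In both cases the lemma follows. \qed

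\section{Proofs of the Main Theorems}

We now combine the results of the last two sections. Throughout, we use the expansion $1/\Gamma(z)=z+\gamma z^2+O(z^3)$, and we consider only admissible spins.

\medskip
\noindent{\it Proof of Theorem \ref{open}.} Let
\[
\beta=a(L+\gamma)+\tau,\qquad |\tau|\le2.
\]
We first show that there is a constant $c>0$ such that, for large $n$,
\begin{equation}\label{sign}
p_\ell^\beta(f_n)>0\quad\text{if}\quad \frac yL-\tau\ge\frac cL,\qquad\quad
p_\ell^\beta(f_n)<0\quad\text{if}\quad \frac yL-\tau\le-\frac cL.
\end{equation}
By Theorem \ref{high}, we can choose $C>a+1$ so that $p_\ell^\beta(f_n)>0$ whenever $y>CL^2$. For the other spins we apply Lemma \ref{low} with $q=1$. Set
\[
\zeta=z+\frac{a\gamma}L=\frac1L\left(\frac yL-\tau\right)\ge-\frac2L.
\]
Since
\[
\kappa_2=\frac{2(a-z)-\beta/L}{L}=\frac aL+O\left(\frac{|z|}L+\frac1{L^2}\right),
\]
formula \eqref{Psi} becomes
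\[
\Psi=\zeta+O(\zeta^2+L^{-2}).
\]
This proves \eqref{sign} for $\zeta\le\delta$, if $\delta>0$ is a small constant and $c$ is large. For $\zeta>\delta$, the number $z$ stays in a compact subset of $(0,\infty)$, and $\Psi=1/\Gamma(z)+O(1/L)>0$. Thus \eqref{sign} holds.

By \eqref{sign}, $f_n$ is positive when $\tau=-c/L$. When $\tau=2c/L$, its lowest admissible partial wave, for which $y\le1/n$, is negative. So the critical dimension exists and corresponds to a value $\tau=O(1/L)$. Since $D=2\beta+2$, we obtain \eqref{Dn}.

Now let $\beta$ be the critical value, and let $\ell\ge2$. If $y\ge L/2$, then $p_\ell^\beta(f_n)>0$ by \eqref{sign}. If $y<L/2$, we apply \eqref{sign} to the spin $\ell-2$ with $\tau+1$ in place of $\tau$, and find that $p_{\ell-2}^{\beta+1}(f_n)<0$. Then \eqref{walk} gives
\[
p_\ell^\beta(f_n)>p_{\ell-2}^\beta(f_n)\ge0 .
\]
Hence at $D=D_n$ all admissible partial waves of spin at least $2$ are strictly positive. By continuity and the maximality of $D_n$, an admissible partial wave of spin $0$ or $1$ vanishes there. For $4\le D<D_n$, all admissible partial waves are strictly positive by \eqref{conn}. This proves the theorem. \qed

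\medskip
\noindent{\it Proof of Theorem \ref{closed}.} Let $b=a$, $P=2L$ and
\[
\beta=2aP+\tau,\qquad |\tau-\tau_0|\le1,\qquad \tau_0=4a\gamma-1.
\]

We start with the high spins. Fix an integer $K>4a+2$, put $a'=K+a/2$, and let $g=f_{n-2K}^{a',a'}$. The number $S$ attached to $g$ by \eqref{def} is $S-a$. So $f_n$ is a positive multiple of
\[
g(\rho x)\prod_{j=0}^{K-1}(x^2-\xi_j^2),\qquad \rho=\frac S{S-a},\quad \xi_j=\frac{n-1-2j}S .
\]
Let $\eta_1,\ldots,\eta_{2K}$ be the numbers $\xi_j$, each listed twice, and let $\varepsilon=(\log\rho)/(2K)$. Define
\[
F_0=g^2,\qquad F_i(x)=(x^2-\omega_i^2)F_{i-1}(e^\varepsilon x),\qquad \omega_i=e^{(2K-i)\varepsilon}\eta_i .
\]
Then $F_{2K}$ is a positive multiple of $f_n^2$. We have $\xi_{K-1}\le\omega_i\le(n-1)/(n-1+a)$, so both $1-\omega_i^2$ and $\varepsilon$ lie between positive constant multiples of $1/n$. Consequently there is an integer $\ell_0=O(\sqrt nL)$ such that \eqref{thr2} holds for all $\ell\ge\ell_0$, for every $\xi=\omega_i$, and with $\beta$ replaced by any number in $[\beta,\beta+4K]$.

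By Theorem \ref{open} and the choice of $K$, for large $n$ the polynomial $g$ is positive in the dimension corresponding to $\beta+4K$, and hence so is $F_0$. Lemma \ref{insert} now shows, by induction on $i$, that
\[
p_\ell^{\beta+4K-2i}(F_i)\ge0,\qquad \ell\ge\ell_0+2i .
\]
Taking $i=2K$, we find a constant $C>4a+1$ such that $p_\ell^\beta(f_n^2)\ge0$ whenever $y>CL^2$.

For the remaining spins we use Lemma \ref{low} with $q=2$. Here $z$ is bounded, and
\[
\kappa_2=-\frac{2z}P-\frac\tau{P^2},\qquad
\kappa_3=-\frac{2a+6z}{P^2}-\frac{4\tau}{P^3}.
\]
The function $G$ is nonnegative on the real line, and its zeros are the double zeros $0,-1,-2,\ldots$. Outside small fixed neighborhoods of these points, $\Psi=G(z)+O(1/P)>0$. Near a negative integer, $G''(z)$ and $P\kappa_2$ are bounded below by positive constants, so that $\Psi\ge\frac12\kappa_2G''(z)-O(P^{-2})>0$.

It remains to consider a small neighborhood of $z=0$, where $G(z)=z^2+2\gamma z^3+O(z^4)$. With $\zeta=z-1/P$, formula \eqref{Psi} gives
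\begin{align}
\Psi&=z^2-\frac{2z}P+\frac{4a\gamma-\tau}{P^2}+O(|z|^3+P^{-3})\nonumber\\
&=\zeta^2+\frac{\tau_0-\tau}{P^2}+O(|\zeta|^3+P^{-3}).\label{quad}
\end{align}
Let $c$ be a large constant. If $\tau=\tau_0-c/P$, then \eqref{quad} is positive, and so $f_n^2$ is positive. Suppose next that $\tau=\tau_0+c/P$. We have
\[
\zeta=\frac{\ell^2}{nP^2}-a-\frac{\tau+1}P,
\]
so some even $\ell$ gives $\zeta=O(n^{-1/2})$. For this spin \eqref{quad} is negative. Therefore the critical value of $\tau$ is $\tau_0+O(1/L)$, and
\[
D_n^*=2(4aL+\tau_0)+2+O(1/L)=8a(L+\gamma)+O(1/L).
\]

Finally, let $D_n^*<D\le D_n^*+1$. By the preceding estimates, a negative partial wave must have $\zeta=O(1/P)$. This means that $\ell=\sqrt{an}\,(P+O(1))$, as claimed. \qed

\section{A Conjecture}

Let $H_n=1+\frac12+\cdots+\frac1n$. For the superstring, Theorem \ref{open} says that $D_n-2H_n\to2$, and that the lowest spin determines $D_n$ once $n$ is large. Wang's hypothesis \cite{Wang} suggests that the latter property holds at every level. We add to it a lower bound which, by \eqref{Dn}, would be asymptotically exact.

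\begin{conj}
Let $a=b=1$ and $n\ge2$. Then $D_n$ is the least $D\ge4$ at which the lowest admissible partial wave of $f_n$ vanishes, and
\[
D_n>2H_n+2 .
\]
\end{conj}

For $n=2,3,4$, both assertions can be read off from \cite[Table 2]{Wang}, which gives $D_2=10$, $D_3=11$ and $D_4=10.23\ldots$. The inequality also holds for $n\le30$, because $D_n\ge10$ and $H_{30}<4$.

\end{document}
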